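# Dichotomies for knapsack and context-free membership in permutation groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lohrey, Rosowski and Zetzsche proved that membership in a product of $k\ge3$ cyclic permutation groups is NP-complete, and that context-free membership in permutation groups is PSPACE-complete. We strengthen both theorems. Membership in $\langle g\rangle\langle h\rangle\langle g\rangle$ is already NP-complete, and three cyclic factors are hard even in metabelian groups. For each $k\ge4$ and every variety of groups, the $k$-factor problem is either in P or NP-complete. For every nontrivial solvable variety, context-free membership is either NP-complete or PSPACE-complete. Both boundaries are given by explicit groups. In particular, context-free membership is PSPACE-complete in nilpotency class two, but lies in NP for all $p$-groups.

## 1. Introduction

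Permutations in $S_m$ are given as lists of images. We study two problems.

- **$k$-knapsack** ($k$ fixed). Given $a,a_1,\dots,a_k\in S_m$, is $a\in\langle a_1\rangle\cdots\langle a_k\rangle$?
- **Context-free membership.** Given $a\in S_m$ and a context-free grammar with terminals in $S_m$, does the grammar generate a word with product $a$?

A *variety* $\mathcal V$ is the class of all groups satisfying some set of laws. It is *solvable* if its members are solvable of bounded derived length. A problem *for $\mathcal V$* is the restriction to inputs whose permutations are promised to generate a group in $\mathcal V$. Hardness is under polynomial-time many-one reductions that respect the promise.

### Previous results

Luks [12] proved that membership in $GHG$ is NP-complete for abelian permutation groups $G$ and $H$. Lohrey, Rosowski and Zetzsche [10] proved that $k$-knapsack is NP-complete for $k\ge3$ and in P for $k=2$. Their reduction uses three different cyclic factors inside a product of large symmetric groups. I recall that their published version also treats $\langle g\rangle H\langle g\rangle$ with $H$ abelian on three generators, and leaves cyclic $H$ open. Nothing below depends on this recollection.

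The same paper proves that context-free membership is PSPACE-complete, and NP-complete for grammars whose acyclic derivation trees have bounded Horton–Strahler number. For abelian groups, membership in NP follows from existential Presburger formulas for Parikh images [13].

The PSPACE lower bound comes from Jerrum's binary length problem [7], a special case of context-free membership. Lohrey and Thumm [11] recently showed that binary length is PSPACE-complete for metabelian groups of nilpotency class three. They also showed that it is in NP for class two and for $p$-groups. Their lower bound is the strongest I know for context-free membership in restricted groups. Their upper bounds concern binary length, not arbitrary grammars.

### New results

**Theorem 1.**

(a) Deciding $a\in\langle g\rangle\langle h\rangle\langle g\rangle$ is NP-complete. This holds even if $g$ and $h$ have the same cycle type and $\langle a,g,h\rangle$ is solvable of derived length at most three.

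(b) 3-knapsack is NP-complete for metabelian groups.

Part (a) strengthens the theorems of [12] and [10] simultaneously. In (b), neither the number of factors nor the derived length can be lowered unless P = NP.

**Theorem 2.** Let $\mathcal V$ be any variety and let $k\ge4$. If $\mathcal V$ contains $C_p\wr\mathbb Z$ for some prime $p$, then $k$-knapsack for $\mathcal V$ is NP-complete. Otherwise it is in P.

**Theorem 3.** Let $\mathcal V$ be a nontrivial variety.

(a) If $\mathcal V$ contains the Heisenberg group $\mathrm{UT}_3(\mathbb Z)$, or $\mathbb Z\wr C_r$ for some prime $r$, then context-free membership for $\mathcal V$ is PSPACE-complete, even for acyclic grammars.

(b) If $\mathcal V$ contains none of these groups and is solvable, the problem is NP-complete.

(c) For every $\mathcal V$ containing none of these groups, instances that generate a solvable group are decidable in nondeterministic time $n^{O(\log n)}$, where $n$ is the input length.

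Thus context-free membership is PSPACE-complete in nilpotency class two, where binary length is still in NP.

The upper bounds follow from a theorem about arbitrary permutation groups. The *ordered Davenport constant* $D(H)$ of a finite group $H$ is the least $s$ such that every sequence of $s$ elements has a nonempty subsequence whose product, in the given order, is $1$.

**Theorem 4.** Let $G\le S_m$ be generated by the terminals of the grammar, and let $G'$ be its commutator subgroup. Every positive instance of length $n$ has a certificate of length $D(G')\cdot n^{O(1)}$, checkable in time polynomial in $n$ and its length. If $G'$ has a subnormal series with $\lambda$ factors, each of prime-power order, then $D(G')\le m^{4\lambda}$.

So, with no restriction on the grammar, the problem is in NP for all $p$-groups, where $p$ and the nilpotency class may vary. It is also in NP for subgroups of direct powers of any fixed finite solvable group.

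Some instances of the two dichotomies follow.

| Variety | $k$-knapsack, $k\ge4$ | Context-free membership |
|---|---|---|
| solvable, finite exponent, nontrivial | P | NP-complete |
| nilpotent of class $\le c$, for $c\ge2$ | P | PSPACE-complete |
| generated by $\mathbb Z\wr C_2$ | P | PSPACE-complete |
| generated by $C_p\wr\mathbb Z$ | NP-complete | NP-complete |
| metabelian | NP-complete | PSPACE-complete |

## 2. Conventions

Knapsack exponents may range over $\mathbb Z$, since the groups are finite. Knapsack is in NP, because exponents below $m!$ can be guessed in binary.

A system of knapsack equations in the same unknowns, taken in different permutation groups, is a single knapsack equation in their direct product. This product acts on the disjoint union of the domains. A linear congruence modulo $d$ is a knapsack equation in $C_d$. Matrices over a finite field are treated as permutations of row vectors.

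Let $q_1<q_2<\cdots$ be the odd primes. Linnik's theorem [9] says that every reduced residue class modulo $d$ contains a prime of size $d^{O(1)}$. Such a prime can therefore be found in time $d^{O(1)}$.

We reduce from standard complete problems [6]. One of them is *positive 1-in-3-SAT*: given three-element sets $C_1,\dots,C_s\subseteq\{1,\dots,n\}$, called clauses, is there $b\in\{0,1\}^n$ with $\sum_{i\in C}b_i=1$ for every clause $C$? We assume that every variable occurs in a clause.

## 3. Three cyclic factors

### Proof of Theorem 1(a)

We reduce from positive 1-in-3-SAT, constructing one equation $a=g^xh^yg^z$ for each clause $C$.

Choose a prime $\ell\equiv1\pmod{\prod_{i\in C}q_i}$ of polynomial size. For $i\in C$, choose $\alpha_i\in\mathbb F_\ell^\times$ of order $q_i$, and put $r_i=(\alpha_i^{-1}-\alpha_i)^{-1}$. For a row $\rho$ and a column $\gamma$ indexed by $C$, and a scalar $\kappa$, define the $5\times5$ matrix

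$$N(\rho,\gamma,\kappa)=\begin{pmatrix}1&\rho&\kappa\\0&I_3&\gamma\\0&0&1\end{pmatrix}.$$

These matrices satisfy

$$N(\rho,\gamma,\kappa)\,N(\rho',\gamma',\kappa')=N(\rho+\rho',\ \gamma+\gamma',\ \kappa+\kappa'+\rho\gamma').$$

Let $\Delta=\operatorname{diag}(-\alpha_i)_{i\in C}$, let $r=(r_i)_{i\in C}$, and let $\mathbf 1$ be the all-ones column. Set

$$g=\operatorname{diag}(1,\Delta,1),\qquad \sigma=N(r,\mathbf 1,0),\qquad h=\sigma g\sigma^{-1},$$

$$a=N\Big(\big(r_i(1+\alpha_i^{-1})\big)_i,\ (1+\alpha_i)_i,\ 1+\sum_{i\in C}r_i(1+\alpha_i)\Big).$$

Make the invertible change of unknowns $u=x$, $v=x+y$, $w=x+y+z$. Then

$$g^xh^yg^z=(g^u\sigma g^{-u})(g^v\sigma^{-1}g^{-v})\,g^w.$$

We have $\sigma^{-1}=N(-r,-\mathbf 1,r\mathbf 1)$ and $g^uN(\rho,\gamma,\kappa)g^{-u}=N(\rho\Delta^{-u},\Delta^u\gamma,\kappa)$. Writing $U_i=(-\alpha_i)^u$ and $V_i=-(-\alpha_i)^v$, we obtain

$$g^xh^yg^z=N\Big(\big(r_i(U_i^{-1}+V_i^{-1})\big)_i,\ (U_i+V_i)_i,\ \sum_{i\in C}r_i(1+V_i/U_i)\Big)\,g^w.$$

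Compare this with $a$. The diagonals agree exactly when $g^w=1$. Given that, the row and column parts agree exactly when

$$U_i+V_i=1+\alpha_i,\qquad U_i^{-1}+V_i^{-1}=1+\alpha_i^{-1}\qquad(i\in C).$$

Since $1+\alpha_i\ne0$, these equations say that $U_i,V_i$ have sum $1+\alpha_i$ and product $\alpha_i$. Equivalently,

$$(U_i,V_i)=(\alpha_i^{b_i},\alpha_i^{1-b_i})\quad\text{for some }b_i\in\{0,1\}.\tag{1}$$

By the choice of $r_i$, we then have $r_i(1+V_i/U_i)=r_i(1+\alpha_i)+b_i$. As $\ell>3$, the corner entries agree exactly when $\sum_{i\in C}b_i=1$.

Suppose that all clause equations have a common solution. Squaring the first component of (1) gives $u\equiv b_i\pmod{q_i}$. Hence $b_i$ does not depend on the clause, and $b$ is a satisfying assignment.

Conversely, let $b$ be a satisfying assignment. By the Chinese remainder theorem, choose $u$ even and $v$ odd with $u\equiv b_i$ and $v\equiv1-b_i\pmod{q_i}$ for all $i$. Put $w=0$. Then (1) holds, and so does every clause equation.

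Each clause contributes $\ell^5$ points, so the reduction is polynomial. The permutations $g$ and $h$ are conjugate. Modulo the central matrices $N(0,0,\kappa)$, the group generated by $g$ and all $N(\rho,\gamma,\kappa)$ is abelian-by-cyclic. The derived length is therefore at most three. ∎

### Proof of Theorem 1(b)

As in [10], we encode variables by residues and clauses by congruences $x+y+z\equiv1$. We realize this scheme with affine groups in place of symmetric groups.

Take a prime $R>q_n+s$ of polynomial size. For the clause $C_t$, choose a prime $\ell_t$ of polynomial size with

$$\ell_t\equiv1\pmod{\textstyle\prod_{i\in C_t}q_i},\qquad \ell_t\equiv-t\pmod R.$$

The $\ell_t$ are distinct and exceed $q_n$. Impose the congruences

$$x\equiv y\equiv z\pmod{q_i}\quad(1\le i\le n),\qquad x+y+z\equiv1\pmod{\ell_t}\quad(1\le t\le s).\tag{2}$$

In the metabelian group $\mathrm{AGL}_1(\mathbb F_{\ell_t})$, write

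$$T(\beta)=\begin{pmatrix}1&\beta\\0&1\end{pmatrix},\qquad M(\alpha)=\begin{pmatrix}\alpha&0\\0&1\end{pmatrix},\qquad M_\beta(\alpha)=T(\beta)M(\alpha)T(-\beta).$$

For $i\in C_t$, choose $\alpha$ of order $q_i$. Under (2), the powers $\alpha^x,\alpha^y,\alpha^z$ have a common value $A$. The identity $M(\alpha)T(\beta)=T(\alpha\beta)M(\alpha)$ gives

$$\begin{aligned}
E_0&:=M(\alpha)^x\,M_1(\alpha^{-2})^y\,M_{1+\alpha}(\alpha)^z&&=T\big((A-1)(A-\alpha)/A\big),\\
E_1&:=T(1-\alpha)^x\,M(\alpha)^y\,M_1(\alpha^{-1})^z&&=T\big((1-\alpha)x+A-1\big),\\
E_2&:=M(\alpha)^x\,T(\alpha^{-1}-1)^y\,M_1(\alpha^{-1})^z&&=T\big(A(1+(\alpha^{-1}-1)y)-1\big),\\
E_3&:=M(\alpha)^x\,M_1(\alpha^{-1})^y\,T(1-\alpha)^z&&=T\big((1-\alpha)z+A-1\big).
\end{aligned}$$

If $i$ is the $j$-th element of $C_t$, impose $E_0=1$ and $E_j=1$. The first equation says that $x\equiv b_i\pmod{q_i}$ for some $b_i\in\{0,1\}$. Given this, the second says that the $j$-th of $x,y,z$ is congruent to $b_i$ modulo $\ell_t$. The last congruence in (2) then says that $\sum_{i\in C_t}b_i=1$.

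Conversely, a satisfying assignment prescribes residues of $x,y,z$ modulo the distinct primes $q_i$ and $\ell_t$ that satisfy all the equations. The Chinese remainder theorem realizes these residues. ∎

## 4. Two structural lemmas on varieties

Let $\Lambda=\mathbb Z[t,t^{-1}]$. For a $\Lambda$-module $M$, form $M\rtimes\mathbb Z$ with the generator of $\mathbb Z$ acting as $t$.

Suppose that $\mathbb Z\in\mathcal V$. Then every law $w$ of $\mathcal V$ has exponent sum zero in each variable. Substituting elements $(\mu_i,e_i)\in M\rtimes\mathbb Z$ into $w$ therefore gives $(\sum_i f_{w,e,i}\,\mu_i,\,0)$, where $f_{w,e,i}\in\Lambda$ does not depend on $M$ or the $\mu_i$. Let $I$ be the ideal generated by all these polynomials. Then

$$M\rtimes\mathbb Z\in\mathcal V\iff IM=0.\tag{3}$$

Let $M$ be an abelian normal subgroup of $G\in\mathcal V$, and let $t$ act as conjugation by some $y\in G$. The map $(\mu,j)\mapsto(\mu y^j,j)$ embeds $M\rtimes\mathbb Z$ in $G\times\mathbb Z$. Hence

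$$f(y)\text{ annihilates }M\quad\text{for all }f\in I,\ y\in G.\tag{4}$$

If $\mathbb Z\notin\mathcal V$, then $\mathcal V$ has finite exponent and the next two lemmas are trivial. So we assume $\mathbb Z\in\mathcal V$ in their proofs. The first lemma is a weak form of a theorem of Burns and Medvedev [2].

**Lemma 5.** If $\mathcal V$ contains no $C_p\wr\mathbb Z$, there is a constant $B$ such that every finite $G\in\mathcal V$ has a normal Sylow $q$-subgroup for every prime $q>B$.

*Proof.* Since $C_p\wr\mathbb Z=(\Lambda/p\Lambda)\rtimes\mathbb Z$, (3) gives $I\not\subseteq p\Lambda$ for every $p$. A fixed nonzero element of $I$ vanishes modulo only finitely many primes. So there is a $B$ such that, for every $p$, some polynomial in $I\cap\mathbb Z[t]$ of degree at most $B$ is nonzero modulo $p$.

By Jones's theorem [8] and the classification of finite simple groups, a variety other than that of all groups contains only finitely many nonabelian finite simple groups. Enlarge $B$ beyond their orders.

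Let $q>B$, and let $G\in\mathcal V$ be a smallest finite group with a non-normal Sylow $q$-subgroup $Q$. Let $N$ be a minimal normal subgroup. By minimality of $G$, we have $QN\trianglelefteq G$. Thus $N$ is not a $q$-group. As $N$ is a direct power of a simple group in $\mathcal V$, it follows that $q\nmid|N|$. Moreover, $Q$ does not centralize $N$, since otherwise $Q$ would be characteristic in $QN$.

By coprime action, $Q$ normalizes a Sylow $p$-subgroup of $N$ for each $p$. These subgroups generate $N$. So some $y\in Q$ acts nontrivially on one of them, $P$, and hence on its Frattini quotient $P/\Phi(P)$. There $y$ acts semisimply, so it has an eigenvalue $\zeta\ne1$ in $\overline{\mathbb F}_p$ of $q$-power order.

Apply (4) in $P\langle y\rangle/\Phi(P)$ to all powers of $y$. Every $f\in I$ vanishes modulo $p$ at all powers of $\zeta$. There are at least $q>B$ such powers, which contradicts the choice of $B$. ∎

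**Lemma 6.** If $\mathcal V$ contains neither $\mathrm{UT}_3(\mathbb Z)$ nor any $\mathbb Z\wr C_r$ with $r$ prime, there is a finite set $\pi$ of primes such that $G'$ is a $\pi$-group for every finite $G\in\mathcal V$.

*Proof.* Let $f$ generate the ideal $I\,\mathbb Q[t,t^{-1}]$. Since $\mathbb Z^2\in\mathcal V$, (3) shows that $t-1$ divides $f$.

We have $\mathrm{UT}_3(\mathbb Z)\cong(\Lambda/(t-1)^2)\rtimes\mathbb Z$, and $\mathbb Z\wr C_r$ is a quotient of $(\Lambda/(t^r-1))\rtimes\mathbb Z$. By (3) and Gauss's lemma, neither $(t-1)^2$ nor any $t^r-1$ with $r$ prime divides $f$. In particular, $f\ne0$.

Suppose that $f$ has a root $\zeta\in\mathbb C^\times$ other than $1$. Let $t$ act on $\mathbb C$ as $\zeta$. Then $\mathbb C\rtimes\mathbb Z\in\mathcal V$ by (3), so all powers of $\zeta$ are roots of $f$ by (4). Hence $\zeta$ is a root of unity. One of its powers has prime order $r$, so $t^r-1$ divides $f$, a contradiction.

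Thus $f=t-1$ up to a unit, and $e(t-1)\in I$ for some integer $e\ge1$. Let $\pi$ be the set of prime divisors of $e$, and let $p\notin\pi$. By (4), every abelian normal $p$-subgroup of a finite group in $\mathcal V$ is central.

Let $P$ be a Sylow $p$-subgroup of $G$. A maximal abelian normal subgroup of $P$ is both self-centralizing and central in $P$, so $P$ is abelian. It follows that $P$ is central in $N_G(P)$. By Burnside's transfer theorem, $G$ has a normal $p$-complement. The quotient by it is isomorphic to $P$ and so is abelian. Therefore $p\nmid|G'|$. ∎

## 5. Proof of Theorem 2

**Hardness.** Suppose that $C_p\wr\mathbb Z\in\mathcal V$. We reduce from 3-colourability of a graph on $\{1,\dots,n\}$ without isolated vertices. It suffices to treat $k=4$, since we can add identity factors.

For each edge $\{i,j\}$, put $d=q_iq_j$. The group $C_p\wr C_d$ lies in $\mathcal V$ and acts faithfully on $pd$ points. Let $t$ generate $C_d$, let $\delta$ generate the copy of $C_p$ at position $0$, and put $\delta_u=t^u\delta t^{-u}$. Define $a_c=\delta^{c-1}t\delta^{1-c}$ for $1\le c\le4$. With $u_c=x_1+\dots+x_c$, we have

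$$a_1^{x_1}a_2^{x_2}a_3^{x_3}a_4^{x_4}=\delta_{u_1}\delta_{u_2}\delta_{u_3}\,t^{u_4}\,\delta^{-3}.$$

Let $\alpha,\beta\in\mathbb Z/d$ have residues $(1,0)$ and $(0,1)$ modulo $(q_i,q_j)$. Take the target $\delta_\alpha\delta_\beta\delta_0\,\delta^{-3}$. The support of $\delta_\alpha\delta_\beta\delta_0$ has three points. Hence the equation holds exactly when, modulo $d$, we have $u_4=0$ and $(u_1,u_2,u_3)$ is a permutation of $(\alpha,\beta,0)$.

Given a common solution for all edges, colour vertex $i$ with the unique $c\in\{1,2,3\}$ such that $u_c\equiv1\pmod{q_i}$. Adjacent vertices get different colours.

Conversely, given a proper colouring, choose $u_c\equiv1\pmod{q_i}$ if $i$ has colour $c$, and $u_c\equiv0\pmod{q_i}$ otherwise. With $u_4=0$, this solves every edge equation.

**Algorithm.** Otherwise, take $B$ from Lemma 5 and let $G=\langle a,a_1,\dots,a_k\rangle$. The Sylow $q$-subgroups of $G$ for $q>B$ generate a normal subgroup $K$, which is their direct product. It consists of the elements whose order has no prime factor at most $B$. Put

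$$E=\prod_{p\le B}p^{\lfloor\log_p m\rfloor}\le m^B.$$

Every prime power dividing the order of a permutation in $S_m$ is at most $m$. Hence $a_i^E\in K$.

Write $x_i=r_i+Ey_i$, and try all $(r_1,\dots,r_k)\in\{0,\dots,E-1\}^k$. Put $w_i=a_1^{r_1}\cdots a_i^{r_i}$ and $c_i=w_ia_i^Ew_i^{-1}\in K$. The knapsack equation becomes

$$c_1^{y_1}\cdots c_k^{y_k}=aw_k^{-1}.$$

Discard this choice if the right side is not in $K$, which can be read from its order. Otherwise, by the Chinese remainder theorem, the equation is solvable exactly when its projection to each Sylow subgroup of $K$ is solvable.

The projection of an element to the Sylow $q$-subgroup is its $q$-part. This is computable by powering and has order at most $m$. So $m^k$ trials suffice for each prime $q\le m$, and the total time is polynomial. ∎

## 6. Proof of Theorem 4

Replace the empty word by the identity permutation and put the grammar in Chomsky normal form. Let it have $\nu$ nonterminals and $\rho$ productions. Both numbers, as well as $\log|G|$, are polynomial in $n$.

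A *tree* is a derivation tree with any root nonterminal, whose nodes are labelled by productions. Its *value* is the product of its terminals. A *context* is a tree with one subtree replaced by a hole that records the subtree's root nonterminal. Its *spine* is the path from the root to the hole. Its value is the pair of products to the left and to the right of the hole. Composition of contexts corresponds to multiplication in $G\times G^{\mathrm{op}}$.

A *program* is a sequence of instructions. Each instruction does one of the following, with matching nonterminals:

- creates a leaf or an empty context;
- forms a *one-step context* from a binary production and an earlier tree as one of its two children;
- composes two earlier contexts;
- plugs an earlier tree into an earlier context.

The nonterminals and values of all results can be computed in polynomial time without expanding the trees. Our certificate is a program for a tree whose root is the start symbol and whose value is $a$.

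We call a tree or context *short* if it has a program of length $n^{O(1)}$. All implied constants in this section are absolute.

**Lemma 7.** For every tree of height at most $h$, there is a tree with the same root nonterminal and the same multiset of productions that has at most $2\rho(h+1)^2$ distinct subtrees.

*Proof.* Let $n_{j,P}$ count the nodes at depth $j$ labelled by the production $P$. Working upwards, we build a list $L_{j,A}$ of trees for each depth $j$ and nonterminal $A$. It will contain exactly $n_{j,P}$ trees with top production $P$, for each $P$ with left side $A$.

Cut each list $L_{j+1,B}$ into consecutive segments, one of length $n_{j,P}$ for each occurrence of $B$ on the right side of a production $P$. These lengths add up correctly because they come from the given tree. For a binary production $P$, pair its two segments position by position and put $P$ above each pair. For a terminal production $P$, take $n_{j,P}$ copies of the leaf. Concatenate the results according to their root nonterminals.

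Let $k_j$ be the total number of maximal runs of equal trees in the lists at depth $j$. Cutting adds at most two runs per binary production. Pairing two segments gives at most the sum of their numbers of runs. A terminal production adds at most one run. Thus $k_j\le k_{j+1}+2\rho$.

The single tree at depth $0$ uses every list entry exactly once. It has at most $\sum_jk_j\le2\rho(h+1)^2$ distinct subtrees. ∎

**Lemma 8.** For every tree there is a short tree with the same root nonterminal and the same value modulo $G'$.

*Proof.* We use the decomposition from the usual proof of Parikh's theorem. A *pump* is a nonempty context with the same nonterminal at its root and its hole. Put $h=\nu(\nu+1)$.

If the tree has height greater than $h$, mark one occurrence of each nonterminal that occurs in it. Take a subtree of height exactly $h$. On a longest path of that subtree, some nonterminal occurs at least $\nu+2$ times. This gives $\nu+1$ node-disjoint pumps of height at most $h$, where the hole does not count as a node. Delete one that contains no marked node.

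Repeating this leaves a tree $T_0$ of height at most $h$, with the same root nonterminal and the same set of occurring nonterminals as the original.

Define the *weight* of a tree or context as the sum of its terminals in $G/G'$, written additively. The subgroup generated by the weights of the deleted pumps is generated by the weights of at most $\log_2|G|$ of them, say $c_1,\dots,c_l$. The original weight is therefore

$$\operatorname{wt}(T_0)+\sum_ie_i\operatorname{wt}(c_i),\qquad 0\le e_i<|G|.$$

Inserting each $c_i^{e_i}$ above a node of $T_0$ with the appropriate nonterminal gives a tree of this weight.

Keep the spine of each $c_i$. In $T_0$, keep the root and the paths to the insertion points. Apply Lemma 7 to the polynomially many subtrees hanging off the kept nodes. This preserves weights and makes those subtrees short. The powers $c_i^{e_i}$ are obtained by repeated squaring. The resulting tree is short. ∎

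For each pair (root nonterminal, value modulo $G'$) that occurs, fix one tree provided by Lemma 8 and call it *standard*. This choice is used only to prove that a certificate exists. Call a context *standard* if every subtree hanging off its spine is standard.

The next lemma adapts the loop-group technique of [10]. It uses the reachability theorem [1]: every element of a finite group $H$ is computed from any generating set by a straight-line program of length at most $(1+\log_2|H|)^2$, using products and inverses.

**Lemma 9.** For every standard context there is a short context with the same root and hole nonterminals and exactly the same value.

*Proof.* Form a directed multigraph whose vertices are the nonterminals and whose edges are the one-step standard contexts. Each edge is short, and standard contexts are walks in this graph. By repeatedly passing to the last visit of the current vertex, we split any walk into at most $\nu$ closed walks and fewer than $\nu$ single edges.

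It remains to treat a closed walk $e_1\cdots e_l$ through vertices $A=A_0,A_1,\dots,A_l=A$. Choose walks $u_i$ from $A$ to $A_i$ and $v_i$ from $A_i$ to $A$, of length less than $\nu$ and empty for $i=0,l$. In $G\times G^{\mathrm{op}}$, telescoping gives

$$\operatorname{val}(e_1\cdots e_l)=\prod_{i=1}^l\operatorname{val}(u_{i-1}e_iv_i)\,\operatorname{val}(u_iv_i)^{-1}.$$

So this value lies in the subgroup generated by the values of closed walks at $A$ of length less than $2\nu$. Those walks are short contexts.

Apply the reachability theorem to this subgroup. Replace each inversion by raising to the power $|G|-1$, using repeated squaring. Every operation is now a composition of contexts from $A$ to $A$, and the resulting context is short. ∎

### The certificate

The *skeleton* of a tree is the set of nodes that lie in no standard subtree. It is closed under taking ancestors. Among all trees with the start symbol at the root and value $a$, choose one with the smallest skeleton. If the skeleton is empty, the tree is standard and we are done.

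Otherwise, let $v_1,\dots,v_s$ be the leaves of the skeleton, from left to right. The subtrees rooted at these nodes are disjoint. If $g_i$ is the value of the subtree at $v_i$, then

$$a=w_0g_1w_1\cdots g_sw_s,$$

where the $w_i$ are the products of the intervening terminals. Let $\tilde g_i$ be the value of the standard tree with the nonterminal of $v_i$ and the coset $g_iG'$. Put

$$p_i=w_0g_1w_1\cdots g_{i-1}w_{i-1},\qquad y_i=p_i\,\tilde g_ig_i^{-1}\,p_i^{-1}\in G'.$$

For $i_1<\dots<i_l$, replacing the subtrees at $v_{i_1},\dots,v_{i_l}$ by their standard trees changes the value to

$$y_{i_1}\cdots y_{i_l}\,a.$$

To see this, make the replacements from right to left. Each replacement leaves the prefixes $p_i$ of the remaining ones unchanged.

If $s\ge D(G')$, some nonempty set of replacements preserves the value $a$. These replacements remove nodes from the skeleton. They add none, because the standard subtrees outside the replaced subtrees are untouched. This contradicts minimality, so $s<D(G')$.

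The skeleton therefore has fewer than $D(G')$ leaves and fewer than $D(G')$ nodes with two children in the skeleton. A child of a skeleton node that is not itself in the skeleton is the root of a standard tree. So the remaining skeleton nodes form the spines of fewer than $2D(G')$ standard contexts. Likewise, each skeleton leaf is either a leaf of the tree or has two standard subtrees as its children.

Replace those contexts using Lemma 9. This gives a tree of value $a$ with a program of length $D(G')\cdot n^{O(1)}$. Since $D(G')\le|G'|$, each instruction can be written with polynomially many bits.

### The Davenport bound

For $N\trianglelefteq H$, we have

$$D(H/N)\le D(H)\le D(N)\,D(H/N).\tag{5}$$

The first inequality follows by lifting sequences. For the second, cut a sequence into $D(N)$ consecutive blocks of length $D(H/N)$. Each block has a nonempty subproduct in $N$, and some nonempty subsequence of these subproducts multiplies to $1$.

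Next we show that $D(P)\le m^4$ for every $p$-group $P\le S_m$. Dimitrov [3] gave a related bound in terms of Loewy length; we give a direct argument. We may assume $P\ne1$, so $p\le m$. In a suitable basis of $\mathbb F_p^m$, the permutation matrices of $P$ are all upper unitriangular. Given $y_1,\dots,y_s\in P$ with $s=m^4$, consider

$$Y(X_1,\dots,X_s)=\prod_{i=1}^s\big(1+X_i^{p-1}(y_i-1)\big).$$

A product of $m$ strictly upper triangular matrices is zero. Hence every entry of $Y-1$ has degree at most $(p-1)(m-1)$, and the degrees of the nonzero entries sum to less than $s$. All entries vanish at $0$. By the Chevalley–Warning theorem, they have another common zero in $\mathbb F_p^s$. Its support selects a nonempty subsequence with product $1$.

Finally, a $p$-group factor $H_i/H_{i+1}$ of a subnormal series of $G'$ is a quotient of a Sylow $p$-subgroup of $H_i\le S_m$. By (5), its Davenport constant is at most $m^4$. Applying (5) along the series gives $D(G')\le m^{4\lambda}$. ∎

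## 7. Proof of Theorem 3

**Part (a).** Membership in PSPACE is proved in [10]. For hardness, we count errors modulo many small primes, as in [11]. Here the nesting of the grammar detects the errors.

Each group in the statement is a group $\Gamma=\mathbb Z^d\rtimes\langle\tau\rangle$ of integer affine matrices.

- For $\mathrm{UT}_3(\mathbb Z)$, take $d=2$, $\tau e_1=e_1+e_2$ and $\tau e_2=e_2$.
- For $\mathbb Z\wr C_r$, take $d=r$ and let $\tau$ be the cyclic shift with $\tau e_1=e_2$.

Let $b$ be the translation by $e_1$. In both cases, $\tau b\tau^{-1}$ is the translation by $\tau e_1$, whose second coordinate is $1$.

Take a quantified Boolean formula with variables $x_1,\dots,x_n$, quantified in this order, and with clauses $C_1,\dots,C_s$. Let $Q$ be the least product of an initial segment of the primes that exceeds $s2^n$. The reduction $\Gamma_Q$ of $\Gamma$ modulo $Q$ lies in $\mathcal V$. It acts faithfully on the disjoint union of the sets $\mathbb F_q^{d+1}$ over the primes $q\mid Q$. This set has polynomial size, since $d$ is fixed.

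We work in a direct product with one copy of $\Gamma_Q$ for each literal $L$. Write $b_L$ and $\tau_L$ for the generators of that copy. The grammar has start symbol $S$ and the productions

$$\begin{aligned}
S&\to A_1R,\\
A_i&\to F_i\mid T_i&&\text{if $x_i$ is existential},\\
A_i&\to F_iT_i&&\text{if $x_i$ is universal},\\
F_i&\to\tau_{x_i}A_{i+1}\tau_{x_i}^{-1},\\
T_i&\to\tau_{\neg x_i}A_{i+1}\tau_{\neg x_i}^{-1},\\
A_{n+1}&\to K_1\cdots K_s,\\
K_j&\to b_L&&\text{for each }L\in C_j.
\end{aligned}$$

The nonterminal $R$ produces the concatenation of nonterminals $R_{L,j}$, for all literals $L$ and all $0\le j\le\log_2Q$. These have the productions $R_{L,j}\to1\mid b_L^{2^j}$, where the power is a single terminal. Thus the values of $R$ form the subgroup $\prod_L\langle b_L\rangle$. The grammar is acyclic and has polynomial size. The target is the identity.

A derivation from $A_1$ is an existential strategy tree, together with a choice of one literal from each clause at each of its at most $2^n$ leaves. Here $F_i$ sets $x_i$ to false and $T_i$ sets it to true. An occurrence of $b_L$ is enclosed in exactly one pair $\tau_L,\tau_L^{-1}$ if $L$ is false at that leaf, and in no such pair otherwise.

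In the copy indexed by $L$, the derivation therefore evaluates to the translation by $\alpha_Le_1+\beta_L\,\tau e_1$. Here $\alpha_L$ counts the selections of $L$ where it is true, and $\beta_L$ counts those where it is false. The second coordinate of this vector is $\beta_L$, and $0\le\beta_L\le s2^n<Q$.

Hence $R$ can cancel the value exactly when every $\beta_L$ is zero. A derivation with this property exists exactly when the formula is true.

**Parts (b) and (c).** Take $\pi$ from Lemma 6. If a finite $G\in\mathcal V$ has derived length $l$, refine the derived series of $G'$ by primes. This gives a series with at most $l|\pi|$ factors of prime-power order.

In (b), $l$ is bounded, so Theorem 4 gives membership in NP. In (c), use the fact that a solvable subgroup of $S_m$ has derived length $O(\log m)$ [4]. Theorem 4 then gives certificates of length $n^{O(\log n)}$.

NP-hardness in (b) is the standard reduction from exact cover by 3-sets (compare [5]). A nontrivial variety contains some $C_p$. Given triples in a $3k$-element set, take a grammar that generates all sums of $k$ of their characteristic vectors in $C_p^{3k}$. It generates the all-ones vector exactly when an exact cover exists. ∎

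## 8. What remains open

Two cases are not classified here.

1. For $k=3$, the algorithm of Section 5 still applies, and Theorem 1(b) gives hardness for every variety containing all metabelian groups. Some varieties in between, such as the one generated by $C_p\wr\mathbb Z$, remain open.
2. Theorem 3 does not classify context-free membership for nonsolvable groups in varieties outside case (a). By Theorem 4, a polynomial bound on $D(A_5^n)$ would put the problem in NP for subgroups of powers of $A_5$.

## References

1. L. Babai, E. Szemerédi, *On the complexity of matrix group problems I*, FOCS 1984.
2. R. G. Burns, Yu. Medvedev, *Group laws implying virtual nilpotence*, J. Aust. Math. Soc. 74 (2003).
3. V. Dimitrov, *On the strong Davenport constant of nonabelian finite p-groups*, Math. Balkanica 18 (2004).
4. J. D. Dixon, *The solvable length of a solvable linear group*, Math. Z. 107 (1968).
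5. S. Even, O. Goldreich, *The minimum-length generator sequence problem is NP-hard*, J. Algorithms 2 (1981).
6. M. R. Garey, D. S. Johnson, *Computers and Intractability*, Freeman, 1979.
7. M. Jerrum, *The complexity of finding minimum-length generator sequences*, Theoret. Comput. Sci. 36 (1985).
8. G. A. Jones, *Varieties and simple groups*, J. Austral. Math. Soc. 17 (1974).
9. Yu. V. Linnik, *On the least prime in an arithmetic progression I, II*, Mat. Sbornik 15 (1944).
10. M. Lohrey, A. Rosowski, G. Zetzsche, *Membership problems in finite groups*, arXiv:2206.11756; MFCS 2022; J. Algebra (2025).
11. M. Lohrey, A. Thumm, *Word length and diameter in permutation groups*, arXiv:2609.26307 (2026).
12. E. M. Luks, *Permutation groups and polynomial-time computation*, in Groups and Computation, DIMACS Series 11, 1993.
13. K. N. Verma, H. Seidl, T. Schwentick, *On the complexity of equational Horn clauses*, CADE 2005.
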